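# Compressible free-surface flow as the limit of a lattice ODE: a short proof of Trakhinin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Trakhinin's local existence and uniqueness theorem for the non-isentropic compressible Euler equations with a free surface. In Lagrangian coordinates we replace the space derivatives by one-sided differences in three directions, all transversal to the boundary. This gives an ordinary differential equation in $\ell^2$. It satisfies an energy estimate uniform in the mesh size, and a subsequence of its solutions converges to the flow. The proof uses no linear existence theory, smoothing operators, elliptic estimates or Nash–Moser iteration. It also covers special relativity.

## 1. Introduction

### 1.1 The theorem

The fluid occupies $\{x_1>\varphi(t,x')\}$, where $x'=(x_2,x_3)$. Its pressure, velocity and entropy $U=(p,v,S)$ satisfy

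$$
M(U)\,\mathbf D\binom pv+\binom{\operatorname{div}v}{\nabla p}=Q(x_1,U),\qquad \mathbf DS=0,\qquad \mathbf D=\partial_t+v\cdot\nabla. \tag{1}
$$

On the free surface,

$$
p=0,\qquad \partial_t\varphi=v\cdot n,\qquad n=(1,-\partial_2\varphi,-\partial_3\varphi). \tag{2}
$$

For the Euler equations with density $\rho$, sound speed $c$ and gravity $G$,

$$
M=\operatorname{diag}\big(1/(\rho c^2),\rho,\rho,\rho\big),\qquad Q=(0,\rho Ge_1). \tag{3}
$$

We use only that $M$ is symmetric and positive definite.

As in [T], fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. Regard $U$ as a function on $\mathbb R^3_+=\{x_1>0\}$ by composing it with
$$\Xi(t,x)=x+\chi(x_1)\varphi(t,x')e_1 .$$
In (1), this replaces $x_1$ by $x_1+\chi\varphi$, and each $\partial_\mu$ (with $\partial_0=\partial_t$) by

$$
\partial_\mu^\varphi=\partial_\mu-\frac{\partial_\mu(\chi\varphi)}{1+\chi'\varphi}\,\partial_1 .
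$$

The data $(U_0,\varphi_0)$ are given in these straightened coordinates, with $\inf(1+\chi'\varphi_0)>0$. Equations (1) and the kinematic condition $\partial_t\varphi=v\cdot n$ determine the formal derivatives $p_j=\partial_t^jp|_{t=0}$. The data are *compatible to order $k$* if $p_j=0$ on $x_1=0$ for $0\le j\le k$.

An *equilibrium* is a smooth state $\check U(x_1)=(\check p,0,\check S)$, $x_1\ge0$, whose derivatives of positive order are bounded and which satisfies
$$\check p(0)=0,\qquad Q(x_1,\check U)=(0,\check p'e_1).$$

Hyperbolicity is understood uniformly:

**(H)** For some $\delta>0$, on the $\delta$-neighbourhood of the range of $U_0$ and for $x_1\in\mathbb R$, the functions $M,Q$ are smooth and bounded with each of their derivatives, and $M\ge\delta I$.

**Theorem.** *Let $m\ge6$ be an integer and $\check U$ an equilibrium. Suppose that*
$$(U_0-\check U,\varphi_0)\in H^{m+6}(\mathbb R^3_+)\times H^{m+6}(\mathbb R^2),$$
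*that (H) holds, that the data are compatible to order $m+2$, and that $\partial_1p_0\ge\epsilon>0$ on $x_1=0$. Then for some $T>0$ the straightened problem (1), (2) has a unique solution with these data and*
$$(U-\check U,\varphi)\in H^m([0,T]\times\mathbb R^3_+)\times H^m([0,T]\times\mathbb R^2).$$
*Moreover, $M(U)-M(\check U)\in H^m([0,T]\times\mathbb R^3_+)$.*

Trakhinin's theorem [T, Theorem 2.1] is the case (3) with $\check U=(2\epsilon x_1,0,0)$, for data in $H^{m+7}$ compatible to order $m+7$. He also assumes $\rho_0-\epsilon_1\in H^{m+7}$, where $\epsilon_1=2\epsilon/G$. Letting $|x'|\to\infty$ gives $\rho(\check U)=\epsilon_1$, so his $\check U$ is an equilibrium. His conclusion $\rho-\epsilon_1\in H^m$ follows because $\rho$ is an entry of $M$.

**On the hypotheses.** The uniformity in (H) is implicit in [T], where it is needed for the energy and Moser inequalities.

The particular background in [T] makes sense when $\rho$ and $c$ are treated as independent coefficient functions in (3). For an actual equation of state $p=p(\rho,S)$ it would require $p(\epsilon_1,0)=2\epsilon x_1$ for all $x_1$, which is impossible. A related difficulty with infinite depth is noted in [LZ2, §1.3].

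We make no use of this defect. We allow general equilibria so that thermodynamically consistent cases are covered as well. One example is $\rho=e^{p-S}$ with $\check p=\check S=Gx_1$. Any smooth law with $\rho,\rho_p>0$ at $(p,S)=(0,0)$ is also covered if $G=G(x_1)$ is cut off at a suitable depth.

**Special relativity.** Let $\gamma=(1-|v|^2)^{-1/2}$, $u=\gamma v$ and $B=I-vv^{\mathsf T}$, and let $\mathfrak h$ be the specific enthalpy. The system of [T, §5] consists of $\mathbf DS=0$ and

$$
\frac{\gamma}{\rho c^2}\mathbf Dp+v\cdot\partial_tu+\operatorname{div}u=0,\qquad
\rho\mathfrak h\gamma B\,\mathbf Du+v\,\partial_tp+\nabla p=\rho Ge_1 .
$$

Substitute $\partial_t=\mathbf D-v\cdot\nabla$ and $B\,du=\gamma\,dv$. Multiply the two equations by $\gamma^{-1}$ and $B^{-1}$ respectively. Since $B^{-1}v=\gamma^2v$, the result is (1) with

$$
M=\begin{pmatrix}1/(\rho c^2)&\gamma^2v^{\mathsf T}\\ \gamma^2v&\rho\mathfrak h\gamma^2B^{-1}\end{pmatrix},\qquad Q=(0,\rho GB^{-1}e_1).
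$$

The Schur complement $(1-|v|^2c^2/\mathfrak h)/(\rho c^2)$ is positive under the causality condition $c^2<\mathfrak h$. So the theorem includes this case.

### 1.2 Previous proofs

Lindblad [L] proved local existence for a bounded isentropic liquid by Nash–Moser iteration. Trakhinin [T] treated the present setting. He solves the linearized problem by duality, proves tame estimates, and runs a Nash–Moser scheme with a modified state.

Several later proofs, mostly for barotropic liquids, avoid Nash–Moser iteration.

- Coutand, Hole and Shkoller [CHS] construct solutions with surface tension and then let it vanish.
- Ginsberg, Lindblad and Luo [GLL] use the tangential smoothing of Coutand and Shkoller [CS]. Ginsberg and Lindblad [GL], and C. Luo and J. Zhang [LZ1], simplify this approach. In [LZ1] one smooths the flow map, adds a correction defined by a Laplace problem, solves a linearized system, iterates, and proves estimates uniform in the smoothing.
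- Wang, Zhang and Zhao [WZZ] derive a hyperbolic evolution equation for the free surface.
- Oliynyk [O] treats relativistic liquids through wave equations with acoustic boundary conditions.
- T. Luo and R. Zhang [LZ3] prove Hadamard well-posedness for velocities in $H^s$, $s>3$. They discretize time, regularizing by elliptic resolvents and correcting the compatibility conditions at each step.

Results such as [LZ1, LZ3] are much sharper in regularity than [T] or our theorem. Our aim is simplicity.

### 1.3 What is new

The a priori estimate we use is known in the continuum. It combines Alinhac's good unknown [A], in the Lagrangian form of [LZ1, GL], with the boundary energy of Christodoulou and Lindblad [CL]. Normal derivatives are recovered from the vorticity, as in [S, T]. Much of the length of the existing proofs comes from constructing approximate solutions that respect such an estimate.

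Our contribution is a difference scheme that respects it with no stabilizing term. Two observations make this work.

1. Differences violate the product and chain rules by $O(h)$ times one extra difference. These errors are harmless, because $h$ times a difference quotient is a bounded operator.
2. If all three differences point into the fluid, summation by parts produces exactly the normal flux. The boundary energy then appears as it does in the continuum.

The only existence theorem we need is the Cauchy–Lipschitz theorem for ODEs. Existence proofs by finite differences go back to [CFL, F]. To our knowledge the method has not been used for this problem.

## 2. Lagrangian form

Put $s=m+2\ge8$. Replace $M,Q$ by $\vartheta M+(1-\vartheta)I$ and $\vartheta Q$. Here $\vartheta(U)$ is a mollified indicator function, supported in the neighbourhood in (H) and equal to $1$ on the $\delta/2$-neighbourhood. The bounds in (H) then hold everywhere. This change affects neither $\check U$ nor, for a short time, any solution in the class of the theorem.

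Let $\eta(t,y)$ be the particle path with $\eta(0,y)=\Xi(0,y)$. Write $\eta=y+\zeta$, and write the state of the particle as $U=\check U(y_1)+(q,v,\sigma)$. Set
$$V=(q,v),\qquad w=(\zeta,V,\sigma),\qquad \nabla^\eta=(\partial\eta)^{-\mathsf T}\nabla_y .$$
The problem becomes

$$
\zeta_t=v,\qquad \sigma_t=0,\qquad
\mathcal L(w):=M(U)V_t+\binom{\nabla^\eta\cdot v}{\nabla^\eta p}-Q(\eta^1,U)=0,\qquad q|_{y_1=0}=0, \tag{4}
$$

with data $w_0=(\chi\varphi_0e_1,U_0-\check U)\in H^{s+4}$. Note that $\mathcal L(0)=0$.

Compatibility enters only through the following standard construction.

**Lemma 1.** *There is $w^a\in\bigcap_{l\le s+3}C^l([0,1];H^{s+3-l}(\mathbb R^3_+))$ with $w^a(0)=w_0$ and $q^a|_{y_1=0}=0$, such that $\zeta^a_t-v^a$, $\sigma^a_t$ and $\mathcal L(w^a)$ vanish at $t=0$ together with their first $s-1$ time derivatives.*

*Proof.* The evolution equations in (4) have the form $w_t=\mathcal F(y_1,w,\partial_yw)$, with $\mathcal F(y_1,0,0)=0$. Since $H^k$ is an algebra for $k\ge2$, they determine formal time derivatives $w_j\in H^{s+4-j}$ for $j\le s$.

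We claim that the components $q_j$ vanish on $y_1=0$. In straightened coordinates,
$$\mathbf D=\partial_t+v_2\partial_2+v_3\partial_3+\lambda\partial_1,$$
and the kinematic condition says that $\lambda=0$ on $x_1=0$. Consider the formal solution $(\Xi,U)$, a power series in $t$ truncated at order $s$. By the chain rule, its composition with the formal flow of $\mathbf D$ is the formal Lagrangian solution. Hence $q_j=\mathbf D^jp|_{t=0}$ for $1\le j\le s$. On the boundary this is a combination of tangential derivatives of $p_0,\dots,p_j$, so it vanishes. Also $q_0=p_0=0$ there.

Extend the $w_j$ to $\mathbb R^3$. Take $\kappa\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and define $w^b$ by its spatial Fourier transform:
$$\widehat{w^b}(t,k)=\sum_{j\le s}\frac{t^j}{j!}\,\kappa(t\langle k\rangle)\,\widehat{w_j}(k).$$
The $l$-th time derivative of the $j$-th multiplier is $O(\langle k\rangle^{l-j})$. Thus $\partial_t^lw^b\in C(\mathbb R;H^{s+4-l})$, and $\partial_t^jw^b(0)=w_j$ for $j\le s$.

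Obtain $w^a$ by subtracting $\chi(y_1)q^b(t,0,y')$ from $q^b$. This costs at most one derivative and, by the claim, does not change the $w_j$. ∎

## 3. Calculus on the lattice

For $0<h\le1$ let
$$\Lambda=h\mathbb Z^3\cap\{y_1\ge0\},\qquad \Gamma=\Lambda\cap\{y_1=0\},\qquad \Lambda'=\Lambda\setminus\Gamma .$$
Let $\tau_ju(y)=u(y+he_j)$ and $D_j=(\tau_j-1)/h$ for $j=1,2,3$. Time remains continuous: $D_0=\partial_t$ and $\tau_0=1$. A *shift* of $u$ is a translate by a bounded number of lattice steps. At a fixed time, put

$$
\|u\|^2=h^3\sum_y|u(y)|^2,\qquad \|u\|_k=\sum_{\alpha\in\mathbb N_0^4,\ |\alpha|\le k}\|D^\alpha u\| .
$$

The sum in $y$ runs over the domain of $u$, which is $\Lambda$ or $\Lambda'$. Note that $\|u\|_k$ includes time derivatives. Constants in all estimates are independent of $h$.

In one variable, telescoping gives $\sup|u|^2\le2\|u\|\,\|Du\|$. Applying this in $y_1$, or in each variable in turn, gives

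$$
h^2\sum_\Gamma|u|^2\le2\|u\|\,\|D_1u\|,\qquad \sup|u|\le C\|u\|_3 . \tag{5}
$$

We also have the trivial but essential bound

$$
\|hD_ju\|\le2\|u\|\qquad(j=1,2,3). \tag{6}
$$

The product and chain rules are

$$
D_\mu(ab)=(\tau_\mu a)D_\mu b+(D_\mu a)b,\qquad
D_\mu F(z)=\int_0^1F'\big((1-\theta)z+\theta\tau_\mu z\big)\,d\theta\;D_\mu z. \tag{7}
$$

Call a smooth function $F(y_1,u)$ *admissible* if $F(y_1,0)=0$ and each of its derivatives is bounded on each set $\{y_1\ge0,\ |u|\le R\}$. It may depend on $h$, provided these bounds do not.

**Lemma 2.** *Let $F$ be admissible, $k\ge7$ and $\|u\|_{k-1}\le R$. Then*

(a) $\|F(y_1,u)\|_{k-1}\le C(R)$;

(b) $\|D^\alpha[F(y_1,u)]-F_u(y_1,u)D^\alpha u\|\le C(R)$ *for $|\alpha|=k$.*

*Proof.* Let $|\alpha|\le k$ and iterate (7) with $z=(y_1,u)$. This writes $D^\alpha F(z)$ as a finite sum of averages of terms
$$(\partial_{y_1}^l\partial_u^rF)(\tilde z)\,\prod_{i=1}^r(\text{a shift of }D^{\beta^i}u),\qquad |\beta^i|\ge1,\quad l+\sum_i|\beta^i|=|\alpha|,$$
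where $\tilde z=(\tilde y_1,\tilde u)$ is a convex combination of shifts of $z$.

A term with $r=0$ is $O(|\tilde u|)$, since $F(y_1,0)=0$. In any other term, all factors but one have order at most $\lfloor k/2\rfloor\le k-4$, so they are bounded by (5). The remaining factor is bounded in $\ell^2$ unless its order is $k$. This proves (a).

For $|\alpha|=k$, only one term has a factor of order $k$. Always taking that factor as $b$ in (7), we can write the term as $\bar F_uD^\alpha u$, where $\bar F_u$ is an average of values $F_u(\tilde z)$. If $D^\alpha=\partial_t^k$, then $\bar F_u=F_u(z)$. Otherwise $|\bar F_u-F_u(z)|\le C(R)h$, and $h\|D^\alpha u\|\le2R$ by (6). ∎

## 4. The scheme

Take the three directions
$$b_1=e_1,\qquad b_2=e_1+e_2,\qquad b_3=e_1+e_3,$$
and set
$$\mathsf T_ju(y)=u(y+hb_j),\qquad d_j=d_j^+=\frac{\mathsf T_j-1}h,\qquad d_j^-=\frac{1-\mathsf T_j^{-1}}h .$$
Forward differences are defined on $\Lambda$ and backward differences on $\Lambda'$. Since $\Lambda+hb_j=\Lambda'$ for **every** $j$,

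$$
\sum_\Lambda z\,d_j^+u+\sum_{\Lambda'}u\,d_j^-z=-\frac1h\sum_\Gamma uz\qquad(j=1,2,3). \tag{8}
$$

For $k=2,3$ we also have

$$
d_1^+=\tau_1d_1^-=D_1,\qquad d_k^+=D_1+\tau_1D_k,\qquad \tau_1d_k^-=D_1+\tau_k^{-1}D_k . \tag{9}
$$

Let $(A_\pm^j)_{j=1}^3$ be the basis of $\mathbb R^3$ dual to the vectors $d_j^\pm\eta=b_j+d_j^\pm\zeta$. Define

$$
\nabla^\pm u=\sum_jA_\pm^j\,d_j^\pm u,\qquad N=\sum_jA_+^j,\qquad g=\nabla^+q+\check p'(y_1)N .
$$

Here $g$ is the discrete pressure gradient. Equivalently,

$$
d_j^\pm\eta\cdot\nabla^\pm u=d_j^\pm u,\qquad d_j\eta\cdot N=1,\qquad d_j\eta\cdot g=d_jq+\check p' . \tag{10}
$$

*Convention on inverses.* For small $T$ and $h$, every matrix we invert will lie in a compact set of invertible matrices that depends only on the data. We replace inversion by a smooth compactly supported map that agrees with it on that set. All nonlinear functions below are then globally defined.

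Put
$$\mathcal L_h(w)=M(U)V_t+\binom{\nabla^-\cdot v}{g}-Q(\eta^1,U),\qquad f=\mathcal L_h(w^a)-\mathcal L(w^a).$$
The scheme is

$$
\zeta_t=v,\qquad\sigma_t=0,\qquad\mathcal L_h(w)=f,\qquad w(0)=w_0|_\Lambda, \tag{11}
$$

**except that on $\Gamma$ the first row of $\mathcal L_h(w)=f$ is replaced by $q_t=0$.** Thus $q=0$ on $\Gamma$. The only purpose of $f$ is to give the solution the right time derivatives at $t=0$.

**The forcing.** Sobolev's inequality on each lattice cube gives $\|\phi\|\le C\|\phi\|_{H^2(\mathbb R^3_+)}$. Difference quotients are averages of derivatives, so Lemma 1 yields
$$\|w^a\|_{s+1}+\|\partial_yw^a\|_s\le C .$$
Now $\mathcal L_h(w)$ is an admissible function of $(w,V_t,d^\pm w)$. The expression $\mathcal L(w)$ is the same function with $b_j\cdot\nabla_y$ in place of $d_j^\pm$. Lemma 2(a) and Taylor's formula therefore give, on a fixed short time interval,

$$
\|f\|_s\le C,\qquad \sup|f|\le Ch. \tag{12}
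$$

**Solvability.** Invert $M$ on $\Lambda'$, and its lower right $3\times3$ block on $\Gamma$. Then (11) is an ODE in $\ell^2(\Lambda)$. For fixed $h$ its right side is smooth in $w$, Lipschitz on bounded sets, and $C^s$ in $t$. It has a $C^{s+1}$ solution, which continues as long as $\|w\|$ stays bounded.

By Lemma 1 and the choice of $f$, the function $w^a$ solves this ODE up to an error whose time derivatives of order less than $s$ vanish at $t=0$. Hence

$$
\partial_t^jw(0)=\partial_t^jw^a(0)\quad(j\le s),\qquad\text{so}\qquad\|w(0)\|_s\le C. \tag{13}
$$

## 5. The uniform estimate

**Proposition.** *There are $K,T,h_0>0$ such that, for $h\le h_0$, the solution of (11) exists on $[0,T]$ and satisfies $\|w(t)\|_s\le K$.*

*Proof.* Assume $\|w\|_s\le K$ on an interval $[0,t_*]\subset[0,T]$. Write $C_K$ for constants depending on $K$, and $C$ for constants that do not. We show that $\|w\|_s\le C$ on $[0,t_*]$ if $T$ and $h$ are small in terms of $K$. Choosing $K>C$ then proves the proposition by continuity.

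By (5), $w$ and its differences of order at most two are bounded by $C_K$. Thus $w$, its first space differences and their shifts are within $C_K(T+h)$ of the corresponding values and derivatives of $w_0$. In particular, the $A_\pm^j$ are the true dual bases, and

$$
a:=D_1q+\check p'\ge\epsilon/2\ \text{ on }\Gamma,\qquad |A_-^j-A_+^j|+|\nabla^-v-\nabla^+v|\le C_Kh\ \text{ on }\Lambda'. \tag{14}
$$

### Step 1. Vorticity

Let $P$, $Q_v$, $f_v$ be the last three rows of $M$, $Q$, $f$, and put $X=PV_t-Q_v-f_v$. The momentum equation is $X=-g$. By (10),

$$
d_j\eta\cdot X=-d_jq-\check p'\qquad\text{on }\Lambda. \tag{15}
$$

For $k=2,3$, apply $d_1$ to the $k$-th equation and $d_k$ to the first. The right sides agree, since $d_k\check p'=d_1\check p'$. The terms $d_1d_k\eta\cdot X$ cancel, leaving

$$
\mathsf T_1d_k\eta\cdot d_1X=\mathsf T_kd_1\eta\cdot d_kX. \tag{16}
$$

Define the discrete vorticity $\omega=(\omega_2,\omega_3)$ by

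$$
\omega_k=\mathsf T_1d_k\eta\cdot P\,d_1V-\mathsf T_kd_1\eta\cdot P\,d_kV. \tag{17}
$$

Since $\eta_t=v$, the only second-order terms in $\partial_t\omega_k$ are those containing $P\,d_jV_t$. We have
$$P\,d_jV_t=d_jX-(d_jP)\,\mathsf T_jV_t+d_jQ_v+d_jf_v,$$
and the contributions of $d_jX$ cancel by (16).

Expanding $d_jP$ and $d_jQ_v$ as in (7), we find that $\partial_t\omega$ is an admissible function of shifts of $w$, $D_\mu w$ and $D_jf_v$. It vanishes when these vanish, because $w=0$ solves the equations with $f=0$. Lemma 2(a) and (12) give $\|\partial_t\omega\|_{s-1}\le C_K$.

Also $\|w_t\|_{s-1}+\|\zeta_t\|_s\le C_K$ and $\sigma_t=0$. Integrating in time from (13), we obtain

$$
\|w\|_{s-1}+\|\zeta\|_s+\|\sigma\|_s+\|\omega\|_{s-1}\le C+C_KT\le C. \tag{18}
$$

It remains to bound the differences of $V$ of order exactly $s$.

### Step 2. Tangential differences

Let $|\alpha|=s$ with $\alpha_1=0$, so that $D^\alpha$ annihilates functions of $y_1$. Introduce the good unknowns

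$$
\xi=D^\alpha\zeta,\qquad \dot p=D^\alpha q-\xi\cdot g,\qquad \dot v=D^\alpha v-(\xi\cdot\nabla^+)v,\qquad W=(\mathbf 1_{\Lambda'}\dot p,\ \dot v).
$$

Write $\equiv$ for equality up to a term of norm $\|\cdot\|\le C_K$. Note that $\xi\equiv0$ and $\xi_t=D^\alpha v\equiv0$.

By Lemma 2(b) with $k=s$, applying $D^\alpha$ to a function of $w$ and its first differences amounts, modulo $\equiv$, to linearizing it. Linearizing (10) gives

$$
D^\alpha g\equiv\sum_jA_+^j\big(d_jD^\alpha q-d_j\xi\cdot g\big)\equiv\sum_jA_+^j\,d_j\dot p,
$$

$$
D^\alpha(\nabla^-\cdot v)\equiv\sum_jA_-^j\cdot\big(d_j^-D^\alpha v-(d_j^-\xi\cdot\nabla^-)v\big)\equiv\sum_jd_j^-\big(A_+^j\cdot\dot v\big).
$$

The last step in each line uses the product rule. In the second line we first replaced $A_-^j$ and $\nabla^-v$ by $A_+^j$ and $\nabla^+v$. By (14), this costs at most $C_Kh\sum_j(\|d_j^-D^\alpha v\|+\|d_j^-\xi\|)$, which is at most $C_K$ by (6).

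Since $D^\alpha q=0$ on $\Gamma$, we have on all of $\Lambda$

$$
D^\alpha V-W=\big(\mathbf 1_{\Lambda'}\,\xi\cdot g,\ (\xi\cdot\nabla^+)v\big). \tag{19}
$$

The time derivative of the right side is $\equiv0$. Hence
$$D^\alpha(MV_t-Q-f)\equiv M\,D^\alpha V_t\equiv MW_t .$$
Altogether,

$$
MW_t+\sum_j\binom{d_j^-(A_+^j\cdot\dot v)}{A_+^j\,d_j^+\dot p}\equiv0,
$$

where the first row holds on $\Lambda'$ and the other rows hold on $\Lambda$.

Take the scalar product with $W$, whose first component vanishes on $\Gamma$, and sum. By (8) and the definition of $N$,

$$
\frac d{dt}\,h^3\sum_\Lambda W\cdot MW\le2h^2\sum_\Gamma\dot p\;N\cdot\dot v+C_K. \tag{20}
$$

Put $\psi=N\cdot\xi$. Differentiating $d_j\eta\cdot N=1$ in time gives $N_t=-\sum_jA_+^j\,(N\cdot d_jv)$. Therefore, exactly,
$$\psi_t=N\cdot D^\alpha v-N\cdot(\xi\cdot\nabla^+)v=N\cdot\dot v .$$

On $\Gamma$ we have $D_kq=0$ for $k=2,3$, so (9) gives $d_kq=D_1q+hD_1D_kq$. Hence $g=aN+O(C_Kh)$ there, and
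$$\dot p=-a\psi+O(C_Kh|\xi|)\qquad\text{on }\Gamma .$$
The error contributes to (20) at most
$$C_Kh^3\sum_\Gamma|\xi||\dot v|\le C_K\|\xi\|\,\|\dot v\|\le C_K.$$

Since $a\ge\epsilon/2$ and $|a_t|\le C_K$, the energy
$$E=h^3\sum_\Lambda W\cdot MW+h^2\sum_\Gamma a\psi^2$$
satisfies $E'\le C_K(1+E)$.

At $t=0$ we have $\xi=D^\alpha\zeta^a$ by (13). So (5) and $\|w^a\|_{s+1}\le C$ give $E(0)\le C$. Thus $E\le C$ for small $T$. By (18) and (5), the right side of (19) has norm at most $C$. We conclude that

$$
\|D^\alpha V\|\le C\qquad(|\alpha|=s,\ \alpha_1=0). \tag{21}
$$

### Step 3. Normal differences

Let $u$ denote a finite list of shifts of
$$w,\quad D_j\zeta\ (j=1,2,3),\quad\omega,\quad f,\quad D_0V,\quad D_2V,\quad D_3V .$$
Consider (15) with $j=1$, the first row of $\mathcal L_h(w)=f$ at the point $y+he_1$, and (17). Use (9) and the identity $\mathsf T_1d_k\eta-\mathsf T_kd_1\eta=\tau_1D_k\eta$. These equations then express, respectively,

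$$
D_1q,\qquad \Big(\tau_1\sum_jA_-^j\Big)\cdot D_1v,\qquad \tau_1D_k\eta\cdot P\,D_1V\quad(k=2,3)
$$

as admissible functions of $u$ on all of $\Lambda$.

This is a $4\times4$ linear system for $D_1V$. Its matrix is within $C_K(T+h)$ of that of the map

$$
(r,z)\mapsto\Big(r,\ \ N_0\cdot z,\ \ \partial_2\eta_0\cdot P(U_0)\tbinom rz,\ \ \partial_3\eta_0\cdot P(U_0)\tbinom rz\Big),
$$

where $\eta_0=\Xi(0,\cdot)$ and $N_0=(\partial\eta_0)^{-\mathsf T}e_1$.

This map is injective. Indeed, if the image vanishes, then $r=0$ and $z\in N_0^\perp=\operatorname{span}(\partial_2\eta_0,\partial_3\eta_0)$. The last two components then give $\binom0z\cdot M\binom0z=0$, so $z=0$. The inverse is uniformly bounded, because $\partial\eta_0$ stays in a compact set of invertible matrices and $M$ in a compact set of positive definite ones.

Hence $D_1V=F(y_1,u)$, with $F$ admissible and independent of $K$. By (12) and (18), $\|u\|_{s-2}\le C$. Lemma 2(b) with $k=s-1\ge7$ gives, for $|\beta|=s-1$,

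$$
\|D^\beta D_1V\|\le C+C\|D^\beta u\|\le C+C\sum_{\mu=0,2,3}\|D^\beta D_\mu V\| .
$$

Each term on the right has one factor $D_1$ fewer than the left side. Induction on the number of these factors, starting from (21), gives $\|V\|_s\le C$. With (18), this proves $\|w\|_s\le C$. ∎

**Remark.** With the coordinate directions $e_j$ in place of $b_j$, the right side of (20) would also contain $h^3\sum_\Gamma(A_+^k\cdot\dot v)D_k\dot p$ for $k=2,3$. The energy bounds these terms only with a factor $h^{-1/2}$. This is the reason for the oblique directions.

## 6. Existence

**The limit $h\to0$.** Denote the solution of (11) by $w_h$, and extend it to be constant on the cubes $y+[0,h)^3$. By the proposition and (5), $w_h$ and $D_\mu w_h$ are uniformly bounded and uniformly Lipschitz on $[0,T]\times\Lambda$. By the Arzelà–Ascoli argument, they converge locally uniformly on $[0,T]\times\overline{\mathbb R^3_+}$ along a subsequence. Let $w$ be the limit of $w_h$.

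Moving differences onto test functions shows that $D^\alpha w_h\to\partial^\alpha w$ in distributions. Hence
$$\partial^\alpha w\in L^\infty(0,T;L^2(\mathbb R^3_+))\qquad(|\alpha|\le s=m+2).$$
Since $f\to0$ uniformly, we can pass to the limit pointwise in (11). Thus $w$ solves (4) with data $w_0$.

Let $\mathcal A=H^m\cap C_b^m$, on $[0,T]\times\overline{\mathbb R^3_+}$ or on $[0,T]\times\mathbb R^2$. Derivatives of $w$ of order at most $m$ are bounded in $H^2$ and Lipschitz in time with values in $H^1$, so they are bounded and continuous. With the trace theorem, this shows that $w$ and its boundary trace belong to $\mathcal A$.

**Return to straightened coordinates.** Call a time-preserving $C^m$ diffeomorphism *regular* if its derivatives of orders $1,\dots,m$ are bounded and its Jacobian is bounded away from zero. By the chain rule, inverses and compositions of regular maps are regular, and composition with a regular map preserves $\mathcal A$.

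Write $\zeta'=(\zeta^2,\zeta^3)$, which vanishes at $t=0$. For small $T$, the map $y'\mapsto y'+\zeta'(t,0,y')$ is therefore regular. Let $Y'$ be its inverse. The image of $\{y_1=0\}$ under $\eta(t,\cdot)$ is the graph of
$$\varphi(t,x')=\zeta^1(t,0,Y'(t,x')),\qquad\varphi\in\mathcal A .$$

Extend $\zeta$ to $y_1<0$ by its boundary values. Then $\eta(0,\cdot)$ is a bi-Lipschitz map of $\mathbb R^3$ onto itself, and $\eta(t,\cdot)-\eta(0,\cdot)$ has Lipschitz constant $O(T)$. So $\eta(t,\cdot)$ is also bi-Lipschitz and onto. As $\zeta$ is bounded, it maps $\mathbb R^3_+$ onto $\{x_1>\varphi\}$.

For small $T$, it follows that $Y=\eta^{-1}\circ\Xi$ is a regular map of the half-space, equal to the identity at $t=0$. Moreover,
$$Y-x=\chi\varphi e_1-\zeta\circ Y\in\mathcal A .$$

The function $U=\check U(Y^1)+(V,\sigma)\circ Y$ and the surface $\varphi$ solve the straightened problem with the given data. Finally,
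$$U-\check U=(V,\sigma)\circ Y+(Y^1-x_1)\int_0^1\check U'\big(x_1+\theta(Y^1-x_1)\big)\,d\theta\in\mathcal A .$$
The same mean value formula gives $M(U)-M(\check U)\in\mathcal A$.

## 7. Uniqueness

Let $(\tilde U,\tilde\varphi)$ be the solution just constructed. Decrease $T$ so that $|\tilde U-U_0|\le\delta/4$, $\inf(1+\chi'\tilde\varphi)>0$, and $a:=\partial_1\tilde p|_{x_1=0}\ge\epsilon/2$.

Let $(U,\varphi)$ be another solution in the stated class. By Sobolev embedding, $U-\check U$ and $\varphi$ belong to $C_b^2$. It suffices to show that if the solutions agree up to a time $t_0<T$, then they agree slightly longer. On a short interval after $t_0$ we have $|U-U_0|<\delta/2$ and $\inf(1+\chi'\varphi)>0$.

Write the straightened system as $\sum_\mu B_\mu(U)\partial_\mu^\varphi U=(Q,0)$. Here $B_0=\operatorname{diag}(M,1)$ and $B_i=v_iB_0+J_i$, where $J_i$ is the symmetric matrix of the quadratic form $2pv_i$. Set

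$$
\psi=\varphi-\tilde\varphi,\qquad Z=\partial_1^{\tilde\varphi}\tilde U,\qquad \dot U=(\dot p,\dot v,\dot S)=U-\tilde U-\chi\psi Z .
$$

The definition of $\partial_\mu^\varphi$ gives $\partial_\mu^\varphi\tilde U=\partial_\mu^{\tilde\varphi}\tilde U-Z\,\partial_\mu^\varphi(\chi\psi)$. Hence
$$\partial_\mu^\varphi\dot U=\partial_\mu^\varphi U-\partial_\mu^{\tilde\varphi}\tilde U-\chi\psi\,\partial_\mu^\varphi Z .$$
Subtracting the two systems, we obtain

$$
\sum_\mu B_\mu(U)\,\partial_\mu^\varphi\dot U=O(|\dot U|+|\chi\psi|). \tag{22}
$$

On $x_1=0$, the coefficient of $\partial_1$ in (22) is $\sum_in_iJ_i$, by (2). The boundary conditions for the two solutions also give
$$\dot p=-a\psi,\qquad \dot v\cdot n=\psi_t+\tilde v_2\partial_2\psi+\tilde v_3\partial_3\psi+O(|\psi|).$$

Multiply (22) by $2\dot U$ and integrate over $\mathbb R^3_+$. The boundary term on the right side of the resulting identity is
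$$2\int_{\mathbb R^2}\dot p\;\dot v\cdot n\,dx'=-\frac d{dt}\int_{\mathbb R^2}a\psi^2dx'+O\big(\|\psi\|_{L^2}^2\big).$$
Thus
$$\mathcal E=\int_{\mathbb R^3_+}\dot U\cdot B_0\dot U\,dx+\int_{\mathbb R^2}a\psi^2\,dx'$$
satisfies $\mathcal E'\le C\mathcal E$ and $\mathcal E(t_0)=0$. So $\psi=0$ and $U=\tilde U$. This completes the proof of the theorem. ∎
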